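# A short proof of the rank–average-degree bound for graph energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mojallal proved that the energy of a graph on at least five vertices is at least its rank plus its average degree minus one, and he determined the cases of equality. We give a short, self-contained proof of both statements. It uses only textbook linear algebra and one-variable calculus, and needs no computer check.

## 1. Introduction

Let $G$ be a simple graph with $n\ge1$ vertices and average degree $d$. Let its adjacency matrix $A$ have rank $r$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. The *energy* of $G$ is $\mathcal E=\sum_i|\lambda_i|$. The *paw* is a triangle with a pendant edge, and a *perfect matching* here means a 1-regular graph.

**Theorem.** *Every graph other than the path $P_4$ and the paw satisfies*
$$\mathcal E\ \ge\ r+d-1 .$$
*Equality holds if and only if $G$ is a complete graph $K_n$ with $n\ge 2$ or a perfect matching.*

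### Previous results

Akbari, Dabirian and Ghasemi [1] conjectured the inequality for nonsingular graphs. For $n\ge5$ they proved it when $\lambda_1\le7.11$ or $d\le n-2\log n-3$, using a computer for $n\le10$.

Mojallal [8, Theorems 1.1 and 1.2] proved the Theorem for all graphs with $n\ge5$, and deduced five conjectured lower bounds on energy. To my knowledge, his is the only previous proof. It relies on:

- the two computer-assisted results of [1];
- the Kumar–Pragada theorem $\mathcal E\ge2(n-\alpha)$, where $\alpha$ is the independence number [5];
- the Liu–Tang–Zhang theorem that both square energies of a connected graph are at least $n-1$ [6];
- for the equality cases, the classification of the graphs with $\mathcal E=2(n-\alpha)$ [7].

It also needs a vertex-deletion inequality, a reduction to connected graphs, a long optimization of a piecewise function of three variables, and a second optimization for the equality cases.

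### What is new

The contribution of this note is the proof, which uses none of the ingredients just listed. It obtains the inequality and the equality cases together, and it does not distinguish connected from disconnected graphs.

The main idea is to measure $\lambda_1$ from $d$, and the absolute values of the other nonzero eigenvalues from $1$. The sum of the squared deviations then has a simple lower bound (Lemma 3). After isolated vertices are removed, there are three cases.

1. If $A$ is singular, the product of its nonzero eigenvalues has absolute value at least $2$. This factor settles the case in one line.
2. If $A$ is nonsingular with at least three positive eigenvalues, it suffices to keep track of $\lambda_2$ and $\lambda_3$.
3. In the remaining case, a vertex of minimum degree splits $G$ into three cliques, and we examine the corresponding $3\times3$ matrix.

### Ideas taken from earlier work

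Bounding the energy through the logarithm of the determinant is a known method [3]. It is combined with the second spectral moment in [1] and [8]. The separate treatment of two positive eigenvalues follows [8]. Lemma 1(a) is [8, Lemma 4.1], for which we give a two-line proof.

The identity behind Lemma 2 is a form of the Cauchy–Binet formula (see [4]), and the case of trees appears in [2]. Graphs with at most two nonnegative eigenvalues were classified by Petrović [9]; we prove directly the little structure that we need.

We use without proof eigenvalue interlacing and the standard facts
$$\sum_i\lambda_i=0,\qquad \sum_i\lambda_i^2=nd,\qquad \lambda_1\ge d .$$

## 2. Three lemmas

For $x>-1$ put
$$\psi(x)=\frac{e^x}{1+x}.$$

**Lemma 1.**

(a) *If $x_1,\dots,x_\ell>-1$ and $s=(\sum_i x_i^2)^{1/2}$, then $\prod_i\psi(x_i)\ge\psi(s)$.*

(b) *$\psi(s)>s^2/2$ for $s\ge0$.*

(c) *$\psi(s)>1+\frac e8s^2$ for $s>0$.*

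*Proof.* (a) We have $\log\psi(x)=x^2g(x)$, where $g(x)=\int_0^1\frac{t\,dt}{1+tx}$ is decreasing. Since each $x_i\le s$, we get $\sum_i x_i^2g(x_i)\ge s^2g(s)$.

(b) The function $s^je^{-s}$ is largest at $s=j$, so
$$\frac{s^2}{\psi(s)}=s^2e^{-s}+s^3e^{-s}\le\frac4{e^2}+\frac{27}{e^3}<\frac47+\frac{27}{20}<2 .$$

(c) We have $\frac e8<\frac{41}{120}$. The exponential series up to degree five gives
$$e^s-(1+s)\Bigl(1+\frac{41}{120}s^2\Bigr)\ \ge\ \frac{s^2}{120}\Bigl(s(s-1)^2+(7s^2-22s+19)\Bigr).$$
The right side is positive because $22^2<4\cdot7\cdot19$. ∎

In the next two lemmas $G$ has no isolated vertices, so $d\ge1$. Let $D$ be the product of the absolute values of the nonzero eigenvalues.

**Lemma 2.** *$D$ is a positive integer. If $r<n$, then $D\ge2$.*

*Proof.* Up to sign, $D$ is the coefficient of $x^{n-r}$ in the characteristic polynomial of $A$, so it is a positive integer.

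Likewise, $D^2$ is the sum of the principal $r\times r$ minors of $AA^{\mathsf T}$. These minors are the Gram determinants of the $r$-sets of rows of $A$. They are nonnegative integers, and they are positive when the chosen rows form a basis of the row space.

If $r<n$, such a basis omits some row. That row is nonzero, so it belongs to a second basis. Hence $D^2\ge2$, and the integer $D$ is at least $2$. ∎

Let $U$ be the sum of the positive eigenvalues among $\lambda_2,\dots,\lambda_n$, so that $\mathcal E=2\lambda_1+2U$. Define
$$x_1=\lambda_1-d,\qquad x_i=|\lambda_i|-1\quad(i\ge2,\ \lambda_i\ne0).$$
These $r$ numbers exceed $-1$. Sums and products of the $x_i$ below run only over these indices.

**Lemma 3.** *If $\mathcal E\le r+d-1$, then*
$$\prod_i\psi(x_i)\le\frac dD\tag{1}$$
*and*
$$\sum_i x_i^2\ge(n-r)d+2(d-1)U.\tag{2}$$

*Proof.* We have $\sum_i x_i=\mathcal E-d-(r-1)\le0$. Since $d\ge1$ and $x_1\ge0$, we also have $d(1+x_1)\ge d+x_1=\lambda_1$, and hence $\prod_i(1+x_i)\ge D/d$. This proves (1).

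For (2), expand the squares and substitute $2\lambda_1=\mathcal E-2U$:
$$
\begin{aligned}
\sum_i x_i^2&=nd-2d\lambda_1+d^2-2(\mathcal E-\lambda_1)+r-1\\
&=nd+d^2+r-1-(d+1)\mathcal E+2(d-1)U\\
&=(n-r)d+2(d-1)U+(d+1)(r+d-1-\mathcal E).
\end{aligned}
$$
The last term is nonnegative. ∎

## 3. Graphs without isolated vertices

**Proposition.** *If $G$ has no isolated vertices and $\mathcal E\le r+d-1$, then $G$ is a complete graph, a perfect matching, $P_4$, or the paw.*

*Proof.* We consider three cases.

### Case 1: $A$ is singular

Put $s=(\sum_i x_i^2)^{1/2}$. By (2), $s^2\ge d$. Lemma 1(a), inequality (1) and Lemma 2 give $\psi(s)\le d/2\le s^2/2$. This contradicts Lemma 1(b).

### Case 2: $A$ is nonsingular with at least three positive eigenvalues

Put $a=\lambda_2>0$, $b=\lambda_3>0$, $u=a+b$ and $s=(\sum_{i\ne2,3}x_i^2)^{1/2}$. Since $U\ge u$, inequality (2) gives $s^2+(a-1)^2+(b-1)^2\ge2(d-1)u$. That is,
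$$2ud\le s^2+2+a^2+b^2.\tag{3}$$
Lemma 1(a) and (1) give $\psi(s)\psi(a-1)\psi(b-1)\le d$. That is, $\psi(s)\le d\,ab\,e^{2-u}$.

We eliminate $d$ by (3). We then use $ab\le u^2/4$ and $ab(a^2+b^2)=\frac18\bigl(u^4-(a-b)^4\bigr)\le u^4/8$. This gives
$$
\begin{aligned}
\psi(s)&\le\frac{ab\,(s^2+2+a^2+b^2)}{2u}\,e^{2-u}\\
&\le\frac{ue^{2-u}}8\,s^2+\frac{(4u+u^3)e^{2-u}}{16}\\
&\le\frac e8\,s^2+1 .
\end{aligned}\tag{4}
$$
In the last step we used two facts. First, $ue^{1-u}\le1$. Second, $(4u+u^3)e^{2-u}$ has derivative $(2-u)(u^2-u+2)e^{2-u}$, so its maximum is $16$, attained only at $u=2$.

By Lemma 1(c), $s=0$. Thus equality holds throughout (4), which forces $a=b$ and $u=2$. Now (3) gives $d\le1$. Since $G$ has no isolated vertices, it is a perfect matching.

### Case 3: $A$ is nonsingular with at most two positive eigenvalues

**Three cliques.** Each of $3K_1$, $C_4$ and $C_5$ has three nonnegative eigenvalues. By interlacing, none of them is an induced subgraph of $G$.

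Let $v$ be a vertex of minimum degree $\delta\ge1$. Let $Y$ be its neighbourhood, and let $X$ be the set of the remaining $k=n-1-\delta$ vertices. Since there is no induced $3K_1$, the set $X$ is a clique.

The set $Y$ is also a clique. Suppose that $y,y'\in Y$ are distinct and nonadjacent. Each has at most $\delta-1$ neighbours in $Y\cup\{v\}$, so each has a neighbour in $X$. A common neighbour $x\in X$ would give an induced 4-cycle $vyxy'$. If there is none, neighbours $x,x'\in X$ of $y,y'$ respectively give an induced 5-cycle $vyxx'y'$.

Let $h$ be the number of non-edges between $X$ and $Y$. The smallest cases are immediate:

- If $k=0$, then $G$ is complete.
- If $k=1$, minimality of $\delta$ forces the vertex of $X$ to have the same neighbourhood as $v$. This is impossible because $A$ is nonsingular.
- If $k=2$ and $\delta=1$, then $G$ is the paw, $P_4$ or $2K_2$, according as $h=0$, $1$ or $2$.

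It remains to reach a contradiction when
$$(k-1)\delta\ge2,\qquad\text{and hence } n\ge5.\tag{5}$$

**A $3\times3$ determinant.** The graph has $k+h$ non-edges, so $d=n-1-2(k+h)/n$. Put
$$\varepsilon=1-\frac{k+h}n=\frac{\delta+1-h}{n}<1 .$$
The hypothesis $\mathcal E\le n+d-1$ gives
$$\lambda_1+\lambda_2\ \le\ \frac{\mathcal E}2\ \le\ n-2+\varepsilon\ =\ d+\frac{k+h}n.\tag{6}$$

Compress $A+I$ to the span of the normalized indicator vectors of $\{v\}$, $Y$ and $X$. The result is
$$Q=\begin{pmatrix}1&\sqrt\delta&0\\ \sqrt\delta&\delta&w\\0&w&k\end{pmatrix},\qquad w=\frac{k\delta-h}{\sqrt{k\delta}} .$$
By interlacing and (6), the two largest eigenvalues of $Q$ sum to at most $n+\varepsilon$. Since $\operatorname{tr}Q=n$, its least eigenvalue is at least $-\varepsilon$. That eigenvalue is also at most $0$, because $\det Q=-w^2\le0$. Hence $\varepsilon\ge0$ and
$$0\le\det(Q+\varepsilon I)=\varepsilon\bigl(k(\delta+1)+\varepsilon(n+\varepsilon)\bigr)-(1+\varepsilon)w^2 .$$
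By (5), $k(\delta+1)=n-1+(k-1)\delta\ge n+\varepsilon$. Therefore $w^2\le\varepsilon k(\delta+1)$, which is the same as
$$n\,(\delta-h/k)^2\le\delta(\delta+1)(\delta+1-h).\tag{7}$$

**The contradiction.**

*Suppose $h=0$.* Then (7) reads $n\delta\le(\delta+1)^2$, or $(k-1)\delta\le1$. This contradicts (5).

*Suppose $h\ge1$ and $k\ge3$.* Since $\varepsilon\ge0$, we have $h\le\delta+1$, so $\delta-h/k\ge\delta-h/3>0$. Also $n\ge\delta+4$. Thus (7) gives $(\delta+4)(3\delta-h)^2\le9\delta(\delta+1)(\delta+1-h)$. But the left side minus the right side equals
$$(3\delta-2h)^2+\delta h^2+3\delta(\delta-1)(h+3)>0 .$$

*Suppose $h\ge1$ and $k=2$.* From (6), $\lambda_1\ge d$ and $n\ge5$ we get
$$\lambda_2\le\frac{2+h}5.\tag{8}$$
Write $X=\{x,x'\}$. By minimality of $\delta$, each of $x,x'$ has at most one non-neighbour in $Y$, so $h\le2$.

If $h=1$, let $xy$ be the non-edge. Then $vyx'x$ is an induced $P_4$, and interlacing gives $\lambda_2\ge(\sqrt5-1)/2>3/5$. This contradicts (8).

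If $h=2$, let $xy$ and $x'y'$ be the non-edges. Then $y=y'$, since otherwise $xx'yy'$ is an induced $C_4$. So the edges $vy$ and $xx'$ form an induced $2K_2$, and $\lambda_2\ge1>4/5$. This also contradicts (8). ∎

## 4. Proof of the Theorem

We first evaluate the graphs named in the Proposition.

- For $K_n$ with $n\ge2$, we have $\mathcal E=2n-2=r+d-1$.
- For a perfect matching, $\mathcal E=n=r+d-1$.
- For $P_4$, we have $r=4$ and $\mathcal E=2\sqrt5<9/2=r+d-1$.
- The paw has characteristic polynomial $(x+1)(x^3-x^2-3x+1)$. The cubic has exactly one negative root, which lies in $(-1.5,-1.4)$. So $r=4$ and $4.8<\mathcal E<5=r+d-1$.

Together with the Proposition, this proves the Theorem for graphs without isolated vertices. It also shows that the two exceptions are genuine.

Now suppose that $G$ has an isolated vertex. We show that the inequality is strict. If $G$ has no edges, then $\mathcal E=0>-1=r+d-1$. Otherwise, delete all isolated vertices. This preserves $\mathcal E$ and $r$ and strictly increases the average degree. So $\mathcal E>r+d-1$ follows unless the remaining graph is $P_4$ or the paw. In those two cases $n\ge5$, and respectively
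$$r+d-1\le3+\tfrac65<2\sqrt5=\mathcal E,\qquad r+d-1\le3+\tfrac85<4.8<\mathcal E .$$
This completes the proof. ∎
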